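\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,a4wide}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\NN}{{N^s_\gamma}}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\jk}{\langle k\rangle}
\newcommand{\sm}{\mu^{1/2}}
\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathcal E}
\newcommand{\DD}{\mathcal D}
\newcommand{\VV}{\mathcal V}
\newcommand{\ab}{{\alpha\beta}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title[A short proof of the diffusive limit of the non-cutoff VPB system]
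{A Short Proof of the Diffusive Limit of the Vlasov--Poisson--Boltzmann System without Angular Cutoff}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Xu, Zhou and Li constructed global solutions of the two-species non-cutoff Vlasov--Poisson--Boltzmann system near a Maxwellian, uniformly in the Knudsen number and for all $\gamma>-3$, $0<s<1$, and derived the two-fluid incompressible Navier--Stokes--Fourier--Poisson system with Ohm's law. We give a much shorter proof. It treats hard and soft potentials together, and the only collision estimates it quotes are the basic ones of Gressman and Strain. The uniform bounds and decay rates are obtained in the original norms, under slightly weaker hypotheses. Some modes of convergence in the original limit theorem are incompatible with initial layers. We show this by examples and prove a corrected statement.
\end{abstract}

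\maketitle
\tableofcontents

\section{Introduction}

\subsection{Description of the Problem}

Two species of oppositely charged particles, with densities $F_\pm(t,x,v)$ on $\R^3_x\times\R^3_v$, obey in the diffusive scaling the Vlasov--Poisson--Boltzmann (VPB) system
\begin{equation}\label{VPB}
\begin{gathered}
\e\partial_tF_\pm+v\cdot\nabla_xF_\pm\mp\e\nabla_x\phi\cdot\nabla_vF_\pm=\frac1\e Q(F_++F_-,F_\pm),\\
-\Delta_x\phi=\frac1\e\int_{\R^3}(F_+-F_-)\dd v,\qquad \phi\to0\ \text{ as }|x|\to\infty .
\end{gathered}
\end{equation}
Here $\e\in(0,1]$ is the Knudsen number, and
\[
Q(F,G)=\iint_{\R^3\times\mathbb S^2}B\,[F(v_*')G(v')-F(v_*)G(v)]\dd v_*\dd\sigma,\qquad
v',v_*'=\frac{v+v_*}2\pm\frac{|v-v_*|}2\sigma .
\]
With $\theta$ the angle between $\sigma$ and $v-v_*$, the kernel is supported in $\theta\le\pi/2$, where it satisfies
\[
B=|v-v_*|^\gamma b(\cos\theta),\qquad \sin\theta\,b(\cos\theta)\approx\theta^{-1-2s},\qquad \gamma>-3,\quad 0<s<1 .
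\]
The potential is \emph{hard} if $\gamma+2s\ge0$ and \emph{soft} otherwise.

For $\e=1$ and cutoff kernels, global solutions near a Maxwellian go back to Guo \cite{Guo02}; soft potentials were reached in \cite{DYZ,XXZ}. The non-cutoff theory rests on the work of Gressman--Strain \cite{GS} and Alexandre--Morimoto--Ukai--Xu--Yang \cite{AMUXY}. It was extended to the VPB system by Duan--Liu \cite{DL} for soft potentials with $s\ge1/2$, and by Deng \cite{Deng} for hard potentials.

The limit $\e\to0$ was studied for renormalized solutions by Ars\'enio--Saint-Raymond \cite{AS}, and for classical solutions with cutoff in \cite{FJ,LYZ}, among others. Jiang--Lei \cite{JL} treated the non-cutoff Vlasov--Maxwell--Boltzmann system for part of the soft range with $s\ge1/2$. For \eqref{VPB}, all $\gamma>-3$ and $0<s<1$ were first covered by Xu--Zhou--Li \cite{XZL}. Their weighted energy method has since been developed for electromagnetic fields in \cite{XZGW,LXZ}.

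The aim of this paper is a simpler proof of the results of \cite{XZL}, which is the closest earlier work and the only proof known to us for the whole range. None of its lemmas is used.

\subsection{Notations}

Constants $C,\lambda>0$, and those implied by $\lesssim$ and $\approx$, do not depend on $\e$ or on time. The number $\eta>0$ is as small as we like. We write $|\cdot|$, $\langle\cdot,\cdot\rangle$ for the norm and product of $L^2_v$, and $\|\cdot\|$, $(\cdot,\cdot)$ for those of $L^2_{x,v}$ or $L^2_x$. Further, $\partial^\alpha_\beta=\partial_x^\alpha\partial_v^\beta$, $\nabla=\nabla_x$, $\Lambda=(-\Delta_x)^{1/2}$ and $\jv=(1+|v|^2)^{1/2}$. A hat denotes the Fourier transform in $x$, with variable $k$. We put $\R^+=[0,\infty)$, and convergence in $C(\R^+;\cdot)$ means uniform convergence.

The dissipation norm of \cite{GS} is
\[
|g|_\NN^2=|\jv^{\gamma/2+s}g|^2+\iint_{d(v,v')\le1}(\jv\langle v'\rangle)^{\frac{\gamma+2s+1}2}\frac{|g(v)-g(v')|^2}{d(v,v')^{3+2s}}\dd v\dd v',
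\]
where $d(v,v')^2=|v-v'|^2+\frac14(|v|^2-|v'|^2)^2$. Its dual norm is $|\cdot|_*$, and $|g|_{\NN,i}=\sum_{|\beta|\le i}|\partial_\beta g|_\NN$. The $L^2_x$ norms of $|g|_\NN$ and $|g|_*$ are $\|g\|_\NN$ and $\|g\|_*$, and $\|g\|_{m,*}=\sum_{|\alpha|\le m}\|\partial^\alpha g\|_*$.

\subsection{Main Results}

Let $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$, $F_\pm=\mu+\e\sm f_\pm$ and $f=[f_+,f_-]$. Put $q_0=\mathrm{diag}(1,-1)$, $q_1=[1,-1]$, $q_2=[1,1]$ and
\[
Z=\nabla_v-\tfrac v2,\qquad \widetilde f=f+\phi\,q_1\sm,\qquad \Phi=q_0\nabla\phi\cdot Zf .
\]
Then \eqref{VPB} becomes
\begin{equation}\label{eq}
\e\partial_tf+v\cdot\nabla\widetilde f+\frac1\e Lf=\Gamma(f,f)+\e\Phi,\qquad -\Delta\phi=n:=\langle f,q_1\sm\rangle,\qquad f(0)=f_0,
\end{equation}
where, with $\mathcal T(g,h)=\mu^{-1/2}Q(\sm g,\sm h)$,
\[
\Gamma_\pm(f,g)=\mathcal T(f_++f_-,g_\pm),\qquad Lf=-\Gamma(q_2\sm,f)-\Gamma(f,q_2\sm).
\]
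The kernel of $L$ consists of the functions
\[
\mathfrak m(\rho,u,\theta,n)=\Big\{\frac n2q_1+\Big(\rho+u\cdot v+\theta\frac{|v|^2-3}2\Big)q_2\Big\}\sm .
\]
Let $\PP$ be the orthogonal projection onto it, and $f^\perp=f-\PP f$. The collision invariants give $\PP\Gamma(f,f)=0$.

We keep the weights and functionals of \cite{XZL}. Let
\[
w_l(\alpha,\beta)=\jv^{\,l-m_1|\alpha|-m_2|\beta|},\qquad
(m_1,m_2)=\begin{cases}(1,1)&\text{(hard)},\\ (\gamma-3\gamma/s,\,-3\gamma/s)&\text{(soft)}.\end{cases}
\]
Set $\e_\alpha=1$ for $|\alpha|<N$ and $\e_\alpha=\e$ for $|\alpha|=N$. All sums over $\alpha,\beta$ are restricted to $|\alpha|+|\beta|\le N$. Define
\begin{align*}
\EE_N&=\sum_{\alpha}\|\partial^\alpha f\|^2+\|\nabla\phi\|_{H^{N+1}}^2,\\
\DD_N&=\sum_{\alpha\ne0}\|\partial^\alpha\PP f\|^2+\frac1{\e^2}\sum_\alpha\|\partial^\alpha f^\perp\|_\NN^2+\|\nabla\phi\|_{H^{N+1}}^2,\\
\EE_{N,l}&=\EE_N+\sum_{|\alpha|<N,\,\beta}\|w_l(\alpha,\beta)\partial^\alpha_\beta f^\perp\|^2+\e\sum_{|\alpha|=N}\|w_l(\alpha,0)\partial^\alpha f\|^2,\qquad \EE^h_{N,l}=\EE_{N,l}-\|\PP f\|^2,\\
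\DD_{N,l}&=\DD_N+\frac1{\e^2}\sum_{\alpha,\beta}\e_\alpha\|w_l(\alpha,\beta)\partial^\alpha_\beta f^\perp\|_\NN^2,\\
\widetilde\EE_{N,l}&=\EE_{N,l}+\|\Lambda^{-\varrho}f\|^2+\|\Lambda^{-\varrho}\nabla\phi\|_{H^1}^2,\\
\widetilde\DD_{N,l}&=\DD_{N,l}+\|\Lambda^{1-\varrho}\PP f\|^2+\e^{-2}\|\Lambda^{-\varrho}f^\perp\|_\NN^2+\|\Lambda^{-\varrho}\nabla\phi\|_{H^2}^2 .
\end{align*}
We also need two norms that do not involve $\e$:
\[
\|f\|_X^2=\|\nabla\phi\|^2+\sum_{\alpha,\beta}\|w_l(\alpha,\beta)\partial^\alpha_\beta f\|^2,\qquad
\|f\|_Y^2=\sum_{\alpha,\beta}\|w_l(\alpha,\beta)\partial^\alpha_\beta f\|_\NN^2 .
\]
A \emph{solution} is a distributional solution of \eqref{eq} in $C_tX\cap L^2_{t,\mathrm{loc}}Y$, with $l=l_0+l_1$ as below.

\begin{theorem}[Soft potentials]\label{th1}
Let $-3<\gamma<-2s$ and $0<s<1$. Fix an integer $N\ge5$ and
\[
l_0\ge-\frac{3\gamma}sN+1,\qquad 1<\varrho<\frac32,\qquad 0<p<1,\qquad l_1=-\frac{\varrho+p}{2(1-p)}(\gamma+2s).
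\]
There are $\delta_1,C>0$ with the following property. If $0<\e\le1$ and $\delta:=\widetilde\EE_{N,l_0+l_1}(0)\le\delta_1$, then \eqref{eq} has a unique global solution, and for all $t\ge0$
\begin{gather}
\widetilde\EE_{N,l_0+l_1}(t)+\int_0^t\widetilde\DD_{N,l_0+l_1}\dd\tau\le C\delta,\label{A}\\
\EE_{N,l_0}(t)\le C\delta(1+t)^{-\varrho},\label{B}\\
\EE^h_{N,l_0}(t)\le C\delta(1+t)^{-\varrho-p}.\label{C}
\end{gather}
\end{theorem}

\begin{theorem}[Hard potentials]\label{th2}
Let $\gamma\ge-2s$ and $0<s<1$. Fix an integer $N\ge2$ and $l_0\ge N+1$, $1<\varrho<3/2$, $0<p<1$. Then the conclusion of Theorem \ref{th1} holds with $l_1=0$.
\end{theorem}

For the limit we display the dependence on $\e$. Write $\PP f^\e=\mathfrak m(\rho^\e,u^\e,\theta^\e,n^\e)$ and
\[
j^\e=\e^{-1}\langle f^\e,q_1v\sm\rangle,\qquad \omega^\e=\e^{-1}\langle f^\e,q_1(\tfrac{|v|^2}3-1)\sm\rangle .
\]
Let $\mathcal P$ be the Leray projection, and let $\nu,\kappa,\sigma>0$ be given by \eqref{coef}.

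\begin{theorem}[Hydrodynamic limit]\label{th3}
Let $f^\e$ be solutions given by Theorem \ref{th1} or \ref{th2}. Assume that $f_0^\e\to\mathfrak m(\rho_0,u_0,\theta_0,n_0)$ in $H^N_xL^2_v$ and $\nabla\phi^\e_0\to\nabla\phi_0$ in $H^N$ as $\e\to0$. Then the system
\begin{equation}\label{NSFP}
\left\{\begin{aligned}
&\partial_tu+u\cdot\nabla u-\nu\Delta u+\nabla P=-\tfrac12n\nabla\phi,&&\nabla\cdot u=0,\\
&\partial_t\theta+u\cdot\nabla\theta-\kappa\Delta\theta=0,&&\rho+\theta=0,\\
&\partial_tn+u\cdot\nabla n-\tfrac\sigma2\Delta n+\sigma n=0,&&-\Delta\phi=n,\\
&j=nu-\sigma(\nabla\phi+\tfrac12\nabla n),&&\omega=n\theta,\\
&(u,\theta,n)(0)=(\mathcal Pu_0,\tfrac35\theta_0-\tfrac25\rho_0,n_0)
\end{aligned}\right.
\end{equation}
has a unique solution with $(\rho,u,\theta,n,\omega)\in C(\R^+;H^N)$, $\nabla\phi\in C(\R^+;H^{N+1})$ and $j\in C(\R^+;H^{N-1})$. With $f=\mathfrak m(\rho,u,\theta,n)$, the following hold as $\e\to0$.
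\begin{enumerate}
\item $f^\e\to f$ weakly-$*$ in $L^\infty(\R^+;H^N_xL^2_v)$, and $(\mathcal Pu^\e,\frac35\theta^\e-\frac25\rho^\e)\to(u,\theta)$ in $C(\R^+;H^{N-1}_{\mathrm{loc}})$.
\item $\nabla\phi^\e\to\nabla\phi$ weakly-$*$ in $L^\infty(\R^+;H^{N+1})$ and strongly in $C(\R^+;H^N)$.
\item $(j^\e,\omega^\e)\to(j,\omega)$ weakly in $L^2(\R^+;H^N)$ and strongly in $L^2(\R^+;H^{N-1})$.
\item $f^\e\to f$ strongly in $C(\R^+;H^{N-1}_xL^2_v)$ if and only if $\nabla\cdot u_0=0$ and $\rho_0+\theta_0=0$.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorems \ref{th1} and \ref{th2} contain \cite[Theorems 1.1 and 1.2]{XZL}. The conditions $p>1/2$, $\varrho+p>2$ and, for hard potentials, $l_0\ge N+\gamma+2s$ imposed there are not needed. As in those statements, the sign of $F_\pm$ is neither assumed nor asserted.
\end{remark}

\begin{remark}\label{rem:diff}
Theorem \ref{th3} departs from \cite[Theorem 1.3]{XZL} in (3) and (4). That theorem also assumes that $(j^\e,\omega^\e)(0)$ converges in $H^N$. It asserts the convergence in (4) for all data, and the convergence of $(j^\e,\omega^\e)$ in $C(\R^+;H^{N-1})$ and weakly-$*$ in $L^\infty(\R^+;H^N)$. Each of these assertions fails under its hypotheses, as Remark \ref{rem:ex} shows. Everything else in that theorem is proved here. For $(j^\e,\omega^\e)$, the argument in \cite[Section 5]{XZL} derives the weak convergence in (3).
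\end{remark}

\subsection{Difficulties and Innovations}

The force term $\Phi$ costs a power of $v$ and a velocity derivative, which a weak dissipation cannot repay. Here we follow \cite{XZL}. The weights $w_l$ and the factor $\e$ at top order come from that paper. So does the use of Guo's multiplier $e^{\pm\e\phi}$ \cite{Guo12} and of a weighted interpolation inequality in the spirit of Cao--Deng--Li \cite{CDL}, which we prove without the Weyl calculus. The main simplifications are the following.

\subsubsection{Derivatives and weights in the collision term}
We differentiate with $Z$ instead of $\nabla_v$. By the classical translation invariance of $Q$, the operator $Z$ obeys an exact Leibniz rule on $\Gamma$, and it commutes with the force. Weights pass through $\Gamma$ by a support argument: two slow particles cannot produce a fast one. The only nonlinear collision estimate we quote is therefore the unweighted one for $\mathcal T$ itself. The resulting splitting of weights is of the kind proved by Duan--Liu \cite{DL} through an analysis of the kernel. Dyadic decompositions in $v$ are standard in this subject; see He \cite{He}.

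\subsubsection{One inequality for the unweighted norms}
We prove a Lyapunov inequality at each frequency, in the manner of Kawashima \cite{Ka} and Duan--Strain \cite{DS}. Its integrals in $k$ give the macroscopic estimate, the $H^N_x$ estimate and the negative Sobolev estimate of Guo--Wang \cite{GW}. The last needs only an $L^1_x$ bound on the source, because $|k|^{-2\varrho}$ is locally integrable.

\subsubsection{Separation of existence from the high-order decay}
In \cite{XZL} the rate \eqref{C} is part of the bootstrap for soft potentials, and it requires a second, finer set of nonlinear estimates. However, \eqref{B} and the energy inequality already make $\DD_{N,l_0}^{1/2}$ integrable in time, and this closes the bootstrap. We obtain \eqref{C} afterwards, by averaging an almost decreasing functional over $[t/2,t]$. That functional uses the damping of $f_+-f_-$ exploited by Wang \cite{Wang}. We also use the usual splittings in frequency \cite{Sch} and in velocity \cite{SG,Strain}.

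\medskip
Section \ref{s2} contains the estimates at fixed time, and Section \ref{s3} the energy inequalities. Theorems \ref{th1} and \ref{th2}, including local existence, are proved in Section \ref{s4}, and Theorem \ref{th3} in Section \ref{s5}.

\section{Nonlinear Estimates}\label{s2}

\subsection{Preliminary Lemmas}

For scalar $h$ let
\[
\mathcal Lh=-\mathcal T(\sm,h)-\mathcal T(h,\sm),\qquad \mathscr Lh=-2\mathcal T(\sm,h).
\]
Both operators are symmetric and nonnegative. Let $P_0$ be the orthogonal projection onto the span of $\sm,v\sm,|v|^2\sm$. Put $d_0=0$ for hard potentials and $d_0=2$ for soft ones.

\begin{lemma}[Gressman--Strain \cite{GS}]\label{GSlem}
Let $w=\jv^\ell$ with $\ell\ge0$, let $\mathcal M\in\{\mathcal L,\mathscr L\}$ and let $i\in\{0,d_0\}$. Then
\begin{gather}
|\jv^{\gamma/2+s}h|+|\jv^{\gamma/2}h|_{H^s}\lesssim|h|_\NN\lesssim|\jv^{\gamma/2+s}h|_{H^s},\label{emb}\\
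\langle\mathcal Lh,h\rangle\gtrsim|h-P_0h|_\NN^2,\qquad \langle\mathcal Mh,h\rangle\lesssim|h|_\NN^2,\label{gap}\\
\langle w^2\mathcal Mh,h\rangle\ge\lambda|wh|_\NN^2-C|\mu h|^2,\label{wgap}\\
|\mathcal T(g,h)|_*\lesssim|g|_{H^i}|h|_{\NN,d_0-i}.\label{tri}
\end{gather}
\end{lemma}

For \eqref{emb}--\eqref{wgap} see Section 2, in particular Lemmas 2.4--2.6, and Theorem 8.1 of \cite{GS}. The bounds on $\mathscr L$ are stated there for the ``norm part'' of $\mathcal L$, which differs from $\frac12\mathscr L$ by a multiplier of size $O(\jv^\gamma)=o(\jv^{\gamma+2s})$. Estimate \eqref{tri} is Theorem 2.1 and the unweighted case of Lemma 6.1 there.

Since $L(hq_2)=2(\mathcal Lh)q_2$ and $L(hq_1)=(\mathscr Lh)q_1$, estimate \eqref{wgap} also holds for $L$. Moreover
\begin{equation}\label{L}
\langle Lg,g\rangle\gtrsim|g^\perp|_\NN^2,\qquad |Lg|_*\lesssim|g^\perp|_\NN .
\end{equation}
Only the lower bound for $\mathscr L$ on $\{\sm\}^\perp$ needs a comment. For $h=\psi\sm$,
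\[
\langle\mathscr Lh,h\rangle=\iiint B\mu\mu_*(\psi'-\psi)^2\ge\frac14\iiint B\mu\mu_*(\psi'-\psi+\psi_*'-\psi_*)^2=\langle\mathcal Lh,h\rangle .
\]
By \eqref{gap}, the left side controls $|h-P_0h|_\NN^2$, and hence also $\langle\mathscr LP_0h,P_0h\rangle$. The latter is a form on a finite-dimensional space which vanishes only on multiples of $\sm$.

Fix $S\in C_c^\infty(\{|v|<2\})$ with $S=1$ for $|v|\le1$. Let $S_j=S(2^{-j}v)$ for $j\ge0$, $S_j=0$ for $j<0$, and $\chi_j=S_j-S_{j-1}$. Call a finite or infinite family $(a_j)$ \emph{admissible} if $\sum_j|\partial_\beta a_j(v)|^2\le C_\beta\jv^{-2|\beta|}$ for all $\beta$. Then
\begin{equation}\label{loc}
\sum_j|a_jg|_{H^i}^2\lesssim|g|_{H^i}^2,\qquad \sum_j|a_jg|_{\NN,i}^2\lesssim|g|_{\NN,i}^2 .
\end{equation}
Indeed, by the Leibniz rule it suffices to treat the double integral in $|\cdot|_\NN$. There $|v-v'|\le d(v,v')\le1$ and $\sum_j|a_j(v)-a_j(v')|^2\lesssim\jv^{-2}|v-v'|^2$. The increments of the $a_j$ thus contribute at most $C\int\jv^{\gamma+2s-1}|g|^2$. The same computation shows that $S_jg\to g$ in $\NN$, and that a power of $\jv$ may be placed inside or outside the increment of $g$.

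\begin{lemma}\label{dyadic}
Let $w=\jv^\ell$ with $\ell\ge0$. For $i,i'\in\{0,d_0\}$,
\begin{equation}\label{wtri}
|w\Gamma(f,g)|_*\lesssim|f|_{H^i}|wg|_{\NN,d_0-i}+|wf|_{H^{i'}}|g|_{\NN,d_0-i'} .
\end{equation}
For each first-order velocity derivative $\partial$,
\begin{equation}\label{int0}
|\jv^{\gamma/2+s\ell}\partial g|\le\eta|\partial g|_\NN+C_\eta|wg|_\NN .
\end{equation}
\end{lemma}

\begin{proof}
For $\ell=0$, \eqref{wtri} is \eqref{tri}, so let $\ell>0$. By conservation of energy, $\Gamma(S_{j-3}f,S_{j-3}g)$ is supported in $|v|\le2^{j-3/2}$, and its product with $\chi_j$ vanishes. Hence, for a test function $h$,
\[
\langle w\Gamma(f,g),h\rangle=\sum_{j\ge0}\big\langle\Gamma(f,a_jwg)+\Gamma(a_jwf,S_{j-3}g),\,b_jh\big\rangle,
\]
where $a_j=2^{j\ell}w^{-1}(1-S_{j-3})$ and $b_j=2^{-j\ell}w\chi_j$. Both families are admissible, the first because $\sum_{2^j\le8\jv}2^{2j\ell}\lesssim w^2$. Each $S_j$ is admissible with uniform constants. Now apply \eqref{tri}, the Cauchy--Schwarz inequality in $j$, and \eqref{loc}.

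For \eqref{int0}, note that $r^s|\xi_i|\le\langle\xi\rangle^s(\eta|\xi_i|+C_\eta r)$ for $r>0$ and $\xi\in\R^3$; to see this, distinguish whether $r^s\le\eta\langle\xi\rangle^s$ or not. With $r=2^{j\ell}$, Plancherel's theorem and \eqref{emb} give
\[
2^{j(\gamma/2+s\ell)}|\partial(\chi_jg)|\lesssim\eta|\partial(\chi_jg)|_\NN+C_\eta2^{j\ell}|\chi_jg|_\NN .
\]
Square, sum in $j$, and use \eqref{loc}.
\end{proof}

In the space variable, H\"older's and Sobolev's inequalities give
\begin{equation}\label{sob}
\|ag\|\lesssim\|a\|_{H^i_x}\|g\|_{H^{2-i}_x}\quad(i=0,1,2),\qquad \|a\|_{L^\infty}\lesssim\|\nabla a\|_{H^1}.
\end{equation}
Since $N\ge2$, it follows for $m\le N$ and $1\le|\alpha|\le N$ that
\begin{equation}\label{prod}
\|ag\|_{H^m_x}\lesssim\|\nabla a\|_{H^{N-1}}\|g\|_{H^m_x},\qquad
\|[\partial^\alpha,a]g\|\lesssim\|a\|_{H^{N+1}}\|g\|_{H_x^{|\alpha|-1}} .
\end{equation}
We also use Friedrichs' lemma: if $a$ is Lipschitz, $g\in L^2$ and $M_\eta$ is a mollifier, then $[M_\eta,a]\partial g\to0$ in $L^2$ as $\eta\to0$. In all these statements $g$ may take values in a Hilbert space.

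\subsection{Estimates on the Nonlinear Terms}

From now on $l\in\{l_0,l_0+l_1\}$, $\EE=\EE_{N,l}$ and $\DD=\DD_{N,l}$. For hard and soft potentials alike,
\begin{equation}\label{W}
l\ge m_2N+1,\qquad 1\le m_1\le m_2\le\tfrac32m_1,\qquad -\gamma-2s\le m_2-m_1\le\gamma+s+sm_2 .
\end{equation}
Write
\[
g_\ab=w_l(\alpha,\beta)\partial^\alpha Z^\beta g,\qquad f^\perp_\ab=(f^\perp)_\ab .
\]
The operators $Z^\beta$ and $\partial_\beta$ differ by derivatives of order $\beta'<\beta$ with polynomial coefficients of degree at most $|\beta-\beta'|$. As $m_2\ge1$, replacing $\partial_\beta$ by $Z^\beta$ in our norms and functionals gives equivalent ones, and we do so. Since $Z=\mu^{-1/2}\nabla_v\,\sm$ and $Q$ commutes with translations,
\begin{equation}\label{leib}
Z_i\Gamma(f,g)=\Gamma(Z_if,g)+\Gamma(f,Z_ig).
\end{equation}
The definitions and \eqref{W} give
\begin{gather}
\|f\|_X^2\lesssim\e^{-1}\EE,\qquad \|f^\perp\|_Y^2\lesssim\e\DD,\qquad \|f\|_Y^2\lesssim\EE+\DD,\qquad \|\nabla\phi\|_{H^{N+1}}^2\|f\|_Y^2\lesssim\EE\DD,\label{size}\\
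\|\jv\partial^\alpha Z^\beta g\|\lesssim\|g_\ab\|_\NN\qquad\text{if }|\beta|<N.\label{spare}
\end{gather}

\begin{lemma}\label{Gam}
For $|\alpha|+|\beta|\le N$,
\begin{gather}
\|\Gamma(f,g)_\ab\|_*\lesssim\|f\|_X\|g\|_Y,\label{G1}\\
\|\Gamma(f,f)\|_{N,*}^2+\e_\alpha\|\Gamma(f,f)_\ab\|_*^2\lesssim\EE\DD.\label{G2}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{leib} and \eqref{wtri}, we must bound in $L^2_x$ products of two factors, only one of which carries the weight $w_l(\alpha,\beta)$. Let $r$ be the number of derivatives that the Leibniz rule puts on the unweighted factor. By \eqref{sob} and \eqref{wtri}, we may add $i\in\{0,1,2\}$ space derivatives and $i'\in\{0,d_0\}$ velocity derivatives to the weighted factor, and $2-i$ and $d_0-i'$ to the other.

The weighted factor starts $r$ derivatives below $(\alpha,\beta)$. By \eqref{W}, it stays controlled by the $X$ or $Y$ norm if $i+\frac32i'\le r$. Choose
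\[
(i,i')=(\min\{r,2\},0)\ \text{ if $d_0=0$ or $r\le3$},\qquad (i,i')=(\min\{r-3,2\},2)\ \text{ otherwise}.
\]
The unweighted factor then has at most $\max\{r,2\}$ derivatives in the hard case and $\max\{r,5\}$ in the soft case. This is at most $N$, which proves \eqref{G1}.

For \eqref{G2}, write $\Gamma(f,f)=\Gamma(f,f^\perp)+\Gamma(f,\PP f)$. The first term is covered by \eqref{G1} and \eqref{size}. In the second, $\PP f$ absorbs any weight and any velocity derivative. So \eqref{wtri} and \eqref{prod} give, for $w=1$ or $w=w_l(\alpha,\beta)$,
\[
\|w\partial^\alpha Z^\beta\Gamma(f,\PP f)\|_*\lesssim\DD_N^{1/2}\sum_{\beta'\le\beta}\|wZ^{\beta'}f\|_{H^{|\alpha|}_xL^2_v}.
\]
The sum is $\lesssim(\EE/\e_\alpha)^{1/2}$, and it is $\lesssim\EE^{1/2}$ when $w=1$ and $\beta=0$.
\end{proof}

Introduce the Vlasov operator and Guo's inner product,
\[
\VV=\partial_t+\e^{-1}v\cdot\nabla-q_0\nabla\phi\cdot Z,\qquad (g,h)_\phi=(e^{\e q_0\phi}g,h),\qquad \|g\|_\phi^2=(g,g)_\phi .
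\]
With $w=w_l(\alpha,\beta)$, a direct computation gives
\begin{equation}\label{comm}
\begin{gathered}
\VV(g_\ab)=(\VV g)_\ab-q_0(\nabla\phi\cdot\nabla_v\log w)g_\ab+K_\ab g,\\
K_\ab g=-\e^{-1}\sum_i\beta_iw\,\partial^{\alpha+e_i}Z^{\beta-e_i}g+q_0w[\partial^\alpha,\nabla\phi]\cdot ZZ^\beta g .
\end{gathered}
\end{equation}

\begin{lemma}\label{lin}
For $|\alpha|+|\beta|\le N$,
\begin{gather}
\|K_\ab g\|_*\lesssim\e^{-1}\sum_{i:\,\beta_i>0}\|g_{\alpha+e_i,\beta-e_i}\|_\NN+\|\nabla\phi\|_{H^{N+1}}\|g\|_Y,\label{K}\\
\|\Phi\|_{N-1,*}^2+\|[\partial^\alpha,\nabla\phi]\cdot Zf\|_*^2+\big\||\Phi|_*\big\|_{L^1_x}^2\lesssim\EE\DD.\label{Phi}
\end{gather}
If $\e\|\phi\|_{L^\infty}$ is small, then
\begin{equation}\label{coer}
((Lg)_\ab,g_\ab)_\phi\ge\lambda\|g_\ab\|_\NN^2-C\sum_{\beta'<\beta}\|g_{\alpha\beta'}\|_\NN^2-C\|\mu\partial^\alpha g\|^2-C\e^2\|\phi\|_{L^\infty}^2\|g_\ab\|^2 .
\end{equation}
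\end{lemma}

\begin{proof}
For $|\alpha|+|\beta|<N$, apply \eqref{int0} with $\ell=m_2$ to $h=\jv^{-m_2}g_\ab$. We have $\partial_{v_i}h=g_{\alpha,\beta+e_i}+ah$ with $a/\jv$ admissible. Since $m_2\ge1$ and $sm_2+1\le s+m_2$, the term $ah$ contributes $O(|g_\ab|_\NN)$ to both sides. Thus
\begin{equation}\label{int}
\|\jv^{\gamma/2+sm_2}g_{\alpha,\beta+e_i}\|\le\eta\|g_{\alpha,\beta+e_i}\|_\NN+C_\eta\|g_\ab\|_\NN .
\end{equation}

By \eqref{emb}, $|h|_*\lesssim|\jv^{-\gamma/2-s}h|$. The first part of $K_\ab g$ consists of the terms $\jv^{m_1-m_2}g_{\alpha+e_i,\beta-e_i}$, and it is handled by the lower bound on $m_2-m_1$ in \eqref{W}. The upper bound and \eqref{int} give, for $|\alpha'|<|\alpha|$,
\[
\|w\,\partial^{\alpha'}Z^{\beta+e_i}g\|_*\lesssim\|\jv^{m_2-m_1-\gamma/2-s}g_{\alpha',\beta+e_i}\|\lesssim\|g\|_Y .
\]
With \eqref{prod}, this proves \eqref{K}. It also shows that $\|Zf\|_{N-1,*}\lesssim\|f\|_Y$, so \eqref{Phi} follows from \eqref{prod} and \eqref{size}.

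By \eqref{leib}, $(Lg)_\ab-wL\partial^\alpha Z^\beta g$ is a sum of terms $w\Gamma(\zeta,\partial^\alpha Z^{\beta'}g)$ and $w\Gamma(\partial^\alpha Z^{\beta'}g,\zeta)$, where $\beta'<\beta$ and $\zeta$ is a polynomial times $\sm$. By \eqref{wtri} their norms $\|\cdot\|_*$ are $\lesssim\|g_{\alpha\beta'}\|_\NN$, because $-m_2\le\gamma/2+s$. Likewise
\[
\|wL\partial^\alpha Z^\beta g\|_*\lesssim\|g_\ab\|_\NN+\|g_\ab\| ,
\]
which controls the error made in replacing $e^{\e q_0\phi}$ by $1$ in the main term. It remains to apply \eqref{wgap}. For $\beta\ne0$ its remainder $\|\mu\partial^\alpha Z^\beta g\|^2$ is absorbed by \eqref{int}.
\end{proof}

\section{The a Priori Estimates}\label{s3}

In this section $f$ is a solution on $[0,T]$, $\Gamma$ stands for $\Gamma(f,f)$, and
\begin{equation}\label{small}
\sup_{[0,T]}\EE_{N,l_0+l_1}\le\delta_0
\end{equation}
for a small constant $\delta_0$ independent of $\e$ and $T$. Since $\langle\Phi_\pm,\sm\rangle=0$, the charge satisfies $\partial_tn+\nabla\cdot j=0$ with $j=\e^{-1}\langle f^\perp,q_1v\sm\rangle$. Hence $\partial_t\phi=\Delta^{-1}\nabla\cdot j$, and by \eqref{sob}
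\begin{equation}\label{field}
\|\phi\|_{W^{1,\infty}}+\|\partial_t\phi\|_{L^\infty}\lesssim\DD_N^{1/2}.
\end{equation}
Let $Jf=\frac12(f_+-f_-)q_1$. This projection commutes with $L$ and $\PP$, and $Jf$ generates the same potential as $f$.

\subsection{Macroscopic Estimate}

For $k\ne0$ put
\[
\mathsf d[f]=\e^{-2}|\hat f^\perp|_\NN^2+|k|^2\jk^{-2}|\PP\hat f|^2+|k\hat\phi|^2 .
\]

\begin{lemma}\label{four}
There is a quadratic form $\mathsf e[f]\approx|\hat f|^2+|k\hat\phi|^2$ such that, for almost every $k$,
\begin{equation}\label{lyap}
\partial_t\mathsf e[f]+\lambda\mathsf d[f]\le2\re\langle\hat\Phi,\hat f\rangle+C|\hat\Gamma|_*^2+C\jk^{-2}|\hat\Phi|_*^2 .
\end{equation}
The same holds with $(Jf,J\Gamma,J\Phi)$ in place of $(f,\Gamma,\Phi)$.
\end{lemma}

\begin{proof}
About the sources we use only that $\PP\Gamma=0$ and $\langle\Phi_\pm,\sm\rangle=0$, so the last assertion needs no separate proof. Let $F=\hat f+\hat\phi q_1\sm$. Pairing the Fourier transform of \eqref{eq} with $F$ gives
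\begin{equation}\label{basic}
\tfrac12\partial_t(|\hat f|^2+|k\hat\phi|^2)+\e^{-2}\langle L\hat f,\hat f\rangle=\re\langle\hat\Phi,\hat f\rangle+\e^{-1}\re\langle\hat\Gamma,\hat f^\perp\rangle .
\end{equation}

Write $\PP F=F_0+F_1$, where $F_0$ is the orthogonal projection onto $q_2\sm$. Then
\[
(k\cdot v)F_0\in\ker L,\qquad |(k\cdot v)F_0|=|k||F_0|,\qquad |((k\cdot v)F_1)^\perp|\gtrsim|k||F_1| .
\]
For the last inequality, note that $(k\cdot v)\mathfrak m(0,u,\theta,n)\in\ker L$ forces $\theta=0$, $u=0$ and $n=0$, by inspection of the terms of degree three, two and one. Compactness of the unit sphere makes the bound uniform.

Put $y=\e^{-1}|\hat f^\perp|_\NN+\jk^{-1}|\hat\Gamma+\e\hat\Phi|_*$. When tested against any fixed polynomial times $\sm$, the equation reads $\e\partial_t\hat f=-i(k\cdot v)\PP F+O(\jk y)$. Together with the conservation of mass and charge, this gives
\[
\e|\partial_tF_0|\lesssim|k||F_1|,\qquad \e|\partial_tF_1|\lesssim|k||\PP F|+(\jk+|k|^{-1})y .
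\]
Let $I_1=\re\langle\hat f^\perp,i(k\cdot v)F_1\rangle$ and $I_0=\re\langle\hat f,i(k\cdot v)F_0\rangle$. Since $\langle\hat f,vq_2\sm\rangle=\langle F_1,vq_2\sm\rangle$, we obtain
\begin{align*}
\e\partial_tI_1+\lambda|k|^2|F_1|^2&\lesssim\jk|k|\,y\,|\PP F|+\jk^2y^2,\\
\e\partial_tI_0+\tfrac12|k|^2|F_0|^2&\lesssim|k|^2|F_1|^2+\jk^2y^2 .
\end{align*}
For a small $c>0$, the form $I=\jk^{-2}(I_1+cI_0)$ therefore satisfies
\[
\e\partial_tI+\lambda|k|^2\jk^{-2}|\PP F|^2\lesssim y^2,\qquad |I|\lesssim|\hat f|^2+|k\hat\phi|^2 .
\]
The Poisson equation gives $|\PP F|^2=|\PP\hat f|^2+2\jk^2|\hat\phi|^2$. By \eqref{basic} and \eqref{L}, the form $\mathsf e[f]=|\hat f|^2+|k\hat\phi|^2+c'\e I$ has the required properties if $c'>0$ is small.
\end{proof}

\subsection{Energy Estimates Without Weight}

Define
\[
U_\alpha=\int k^{2\alpha}\mathsf e[f]\dd k,\qquad U_-=\int_{|k|\le1}|k|^{-2\varrho}\mathsf e[f]\dd k,\qquad H=\int\big(|k|^2\mathsf e[f]+\mathsf e[Jf]\big)\dd k .
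\]
By the Poisson equation and \eqref{spare},
\begin{equation}\label{equiv}
\sum_\alpha U_\alpha\approx\EE_N,\qquad \sum_\alpha\int k^{2\alpha}\mathsf d[f]\dd k\approx\DD_N,\qquad \|\nabla\PP f\|^2+\|\nabla\phi\|^2\lesssim H\lesssim\min\{\EE,\DD\}.
\end{equation}

\begin{lemma}\label{unw}
For $|\alpha|\le N$,
\begin{align}
\dt U_\alpha+\lambda\int k^{2\alpha}\mathsf d[f]\dd k&\lesssim\EE^{1/2}\DD,\label{Ua}\\
\dt U_-+\lambda\int_{|k|\le1}|k|^{-2\varrho}\mathsf d[f]\dd k&\lesssim\EE\DD+(\EE+\DD^{1/2})(\EE+U_-),\label{Um}\\
\dt H&\lesssim\EE\DD,\label{H}\\
\dt\|f^\perp\|^2+\lambda\e^{-2}\|f^\perp\|_\NN^2&\lesssim H+\EE\DD.\label{mic}
\end{align}
\end{lemma}

\begin{proof}
The first three are integrals of \eqref{lyap}. In \eqref{Ua} and \eqref{H}, its last two terms contribute $O(\EE\DD)$ by \eqref{G2} and \eqref{Phi}.

For \eqref{Ua}, integration by parts in $v$ gives
\[
(\partial^\alpha\Phi,\partial^\alpha f)=(q_0[\partial^\alpha,\nabla\phi]\cdot Zf,\partial^\alpha f)-\tfrac12(q_0\nabla\phi\cdot v\,\partial^\alpha f,\partial^\alpha f).
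\]
When $|\alpha|=N$, this is justified by inserting the factor $S(\eta k)^2$ in the integral and letting $\eta\to0$, using Friedrichs' lemma and $\|Zf\|_{N-1,*}\lesssim\|f\|_Y$. If $\alpha\ne0$, the right side is $O(\EE^{1/2}\DD)$ by \eqref{Phi} and \eqref{spare}. If $\alpha=0$, it is at most $\|\nabla\phi\|\|f\|_{L^3_xL^2_v}\|\jv f\|_{L^6_xL^2_v}\lesssim\EE^{1/2}\DD$.

For \eqref{Um}, the $L^1_x$ bounds given by \eqref{tri} and \eqref{Phi} imply
\[
\sup_k|\hat\Gamma|_*^2\lesssim\EE(\EE+\DD),\qquad \sup_k|\hat\Phi|_*^2\lesssim\EE\DD .
\]
Now use $|\hat f|_\NN^2\lesssim\mathsf e[f]+\mathsf d[f]$ and $\int_{|k|\le1}|k|^{-2\varrho}\dd k<\infty$. Integrating first over $\eta\le|k|\le1$ shows that $U_-$ stays finite.

For \eqref{H}, we have $|k|^2\jk^{-2}|\hat f|_\NN^2\lesssim\mathsf d[f]$. Also $|J\hat f|_\NN^2\lesssim\mathsf d[Jf]$, because $\PP Jf=\frac n2q_1\sm$ and $|k\hat\phi|=|\hat n|/|k|$. Hence
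\[
|k|^2|\langle\hat\Phi,\hat f\rangle|+|\langle J\hat\Phi,J\hat f\rangle|\le\eta\big(|k|^2\mathsf d[f]+\mathsf d[Jf]\big)+C_\eta\jk^2|\hat\Phi|_*^2 ,
\]
and \eqref{Phi} applies since $N\ge2$.

For \eqref{mic}, pair \eqref{eq} with $\e^{-1}f^\perp$. The transport term is $\e^{-1}(v\cdot\nabla\PP\widetilde f,f^\perp)=O(H^{1/2}\e^{-1}\|f^\perp\|_\NN)$. The other terms are handled by \eqref{L}, \eqref{G2} and \eqref{Phi}.
\end{proof}

\subsection{Weighted Energy Estimate}

\begin{lemma}\label{ident}
Let $\nabla\phi\in L^\infty_tH^3$ and $\partial_t\phi\in L^\infty_{t,x}$. Suppose that $h\in L^2_{t,x}(\NN\cap L^2_v)$ and that $\VV h$ lies in the dual of this space. Then $h\in C([0,T];L^2_{x,v})$ and
\[
\frac12\dt\|h\|_\phi^2=(\VV h,h)_\phi+\frac\e2(q_0\partial_t\phi\,h,h)_\phi .
\]
\end{lemma}

\begin{proof}
Let $u=e^{\e q_0\phi/2}h$ and $\VV_0=\partial_t+\e^{-1}v\cdot\nabla-q_0\nabla\phi\cdot\nabla_v$. Then $\VV_0u=e^{\e q_0\phi/2}\VV h+\frac\e2q_0\partial_t\phi\,u$, so the claim is that $\frac12\dt\|u\|^2=(\VV_0u,u)$. For each species the field $\VV_0$ is divergence free, and Lipschitz in $(x,v)$. The identity therefore holds for mollifications of $S_ju$ in $(x,v)$, and for their differences. Now $\NN$ is locally $H^s$, and $|\nabla_vS_j|\lesssim2^{-j}$. By Friedrichs' lemma, a sequence $u_m$ of such functions tends to $u$ in $L^2_{t,x}(\NN\cap L^2_v)$, with $\VV_0u_m\to\VV_0u$ in the dual. It is thus a Cauchy sequence in $C_tL^2$, and the identity passes to the limit.
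\end{proof}

By \eqref{comm} and the bounds in Lemmas \ref{Gam} and \ref{lin} and their proofs, this applies to $f_\ab$ whenever $f\in L^\infty_tX\cap L^2_tY$ solves \eqref{eq}.

\begin{lemma}\label{wei}
There is a functional $\mathcal W_l\approx\EE_{N,l}-\EE_N$ such that
\begin{equation}\label{Wl}
\dt\mathcal W_l+\lambda\DD\lesssim\DD_N+\EE\DD+\DD_N^{1/2}\mathcal W_l .
\end{equation}
\end{lemma}

\begin{proof}
Fix $(\alpha,\beta)$ and $w=w_l(\alpha,\beta)$. Let $g=f^\perp$ if $|\alpha|<N$, and $g=f$ if $|\alpha|=N$. Equation \eqref{eq} shows that $\PP\VV f=0$, so $\VV f^\perp=\VV f+[\PP,\VV]f$. In both cases, therefore,
\[
\VV g+\e^{-2}Lf^\perp=\e^{-1}(\Gamma+R).
\]
Here $R=-\nabla\phi\cdot v\,q_1\sm$ if $g=f$, and the term $[\PP,v\cdot\nabla]f-\e\nabla\phi\cdot[\PP,q_0Z]f$ is added to $R$ if $g=f^\perp$. These commutators have finite rank in $v$, with Schwartz kernels. So $\|R_\ab\|_*^2\lesssim\DD_N$ in both cases.

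Put $G=(\Gamma+R)_\ab+\e K_\ab g$. Lemma \ref{ident}, \eqref{comm} and \eqref{field} give
\begin{equation}\label{step}
\frac{\e_\alpha}2\dt\|g_\ab\|_\phi^2+\frac{\e_\alpha}{\e^2}((Lf^\perp)_\ab,g_\ab)_\phi\le\frac{\e_\alpha}\e(G,g_\ab)_\phi+C\DD_N^{1/2}\e_\alpha\|g_\ab\|^2 .
\end{equation}
In the two inner products we replace $g_\ab$ by $f^\perp_\ab$. This changes nothing unless $|\alpha|=N$. In that case the difference is $w\partial^\alpha\PP f$, which absorbs any weight, and $\e_\alpha=\e$. By \eqref{L}, \eqref{G2} and \eqref{K}, the error is at most
\[
C\big(\e^{-1}\|L\partial^\alpha f^\perp\|_*+\|w^{-1}G\|_*\big)\|\partial^\alpha\PP f\|\lesssim\DD_N+\EE\DD .
\]
Let $W_m$ and $D_m$ be the sums of $\e_\alpha\|g_\ab\|_\phi^2$ and of $\e_\alpha\e^{-2}\|f^\perp_\ab\|_\NN^2$ over all $(\alpha,\beta)$ with $|\beta|=m$, and let $D_{-1}=0$. By \eqref{size}, \eqref{G2} and \eqref{K}, we have $\e_\alpha\|G\|_*^2\lesssim\DD_N+\EE\DD+D_{|\beta|-1}$. So \eqref{step}, \eqref{coer} and Young's inequality yield
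\[
\dt W_m+\lambda D_m\lesssim\sum_{m'<m}D_{m'}+\DD_N+\EE\DD+\DD_N^{1/2}W_m .
\]
Take $\mathcal W_l=\sum_{m=0}^Nc^mW_m$ with $c>0$ small.
\end{proof}

\subsection{Uniform Energy Estimate}

Let $\Theta=\EE_{N,l_0}+\DD_{N,l_0}^{1/2}$.

\begin{proposition}\label{main}
If $\delta_0$ is small, there are functionals $\mathcal F\approx\EE_{N,l_0}$, $\widetilde{\mathcal F}\approx\widetilde\EE_{N,l_0+l_1}$ and $\mathcal G\ge0$, with $\mathcal G+\|\nabla\phi\|^2\approx\EE^h_{N,l_0}$, such that
\begin{equation}\label{three}
\dt\widetilde{\mathcal F}+\lambda\widetilde\DD_{N,l_0+l_1}\le C\Theta\widetilde{\mathcal F},\qquad
\dt\mathcal F+\lambda\DD_{N,l_0}\le C\Theta\mathcal F,\qquad
\dt\mathcal G+\lambda\DD_{N,l_0}\le C\Theta\mathcal G+CH .
\end{equation}
\end{proposition}

\begin{proof}
With a large constant $A$, take
\[
\widetilde{\mathcal F}=A\sum_\alpha U_\alpha+\mathcal W_{l_0+l_1}+U_-,\qquad
\mathcal F=A\sum_\alpha U_\alpha+\mathcal W_{l_0},\qquad
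\mathcal G=A\Big(\sum_{\alpha\ne0}U_\alpha+\|f^\perp\|^2\Big)+\mathcal W_{l_0}.
\]
Add \eqref{Wl} to the inequalities of Lemma \ref{unw}, the latter with $l=l_0$. By \eqref{equiv}, the term $\DD_N$ in \eqref{Wl} is absorbed when $A$ is large, up to $CH$ in the case of $\mathcal G$. The terms $\EE^{1/2}\DD$ and $\EE\DD$ are then absorbed by \eqref{small}. The part $|k|\ge1$ of the negative norms is dominated by $\EE_N$ and $\DD_N$.
\end{proof}

\section{Global Existence}\label{s4}

\subsection{Time Decay Estimate}

\begin{lemma}\label{decay}
Assume \eqref{small}, $\int_0^T\Theta\dd t\le1$ and $\delta\le1$. Then \eqref{A}--\eqref{C} hold on $[0,T]$, and $\int_0^T\Theta\dd t\lesssim\delta^{1/2}$.
\end{lemma}

\begin{proof}
Multiplying the three functionals by $\exp(-C\int_0^t\Theta)\approx1$ removes the terms with $\Theta$ from \eqref{three}. We keep their names. The first inequality then gives \eqref{A}. In the rest of the proof $l=l_0$.

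\emph{Step 1.} Let $R\ge1$. Split the weighted norms of $f^\perp$ according to whether $\jv^{-\gamma-2s}\le R$ or not. The second region is empty for hard potentials, and for soft ones $\jv^{2l_1}\ge R^{(\varrho+p)/(1-p)}$ there. The other terms of $\EE^h_{N,l_0}$ are $O(\DD)$ by \eqref{spare}. Split also $\|\PP f\|^2$ at $|k|^2=1/R$. By \eqref{A},
\begin{equation}\label{split}
\EE^h_{N,l_0}\lesssim R\DD+\delta R^{-\frac{\varrho+p}{1-p}},\qquad \EE\lesssim R\DD+\delta R^{-\varrho}.
\end{equation}
Hence $\mathcal F'+2\lambda_1R^{-1}\mathcal F\lesssim\delta R^{-1-\varrho}$ for some $\lambda_1>0$. With $R=1+\lambda_1t$, this reads $(R^2\mathcal F)'\lesssim\delta R^{1-\varrho}$, and \eqref{B} follows. Integrating the inequality for $\mathcal F$ in \eqref{three} now gives
\begin{equation}\label{tail}
\int_t^T\DD\dd\tau\lesssim\delta(1+t)^{-\varrho}.
\end{equation}
By the Cauchy--Schwarz inequality on dyadic intervals, $\int_0^T\DD^{1/2}\lesssim\delta^{1/2}\sum_{m\ge0}2^{m(1-\varrho)/2}$. As $\varrho>1$, this and \eqref{B} prove the bound on $\int\Theta$.

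\emph{Step 2.} For $t\ge1$, integrate \eqref{H} from $\tau$ to $t$ and average over $\tau\in[t/2,t]$. Since $H\lesssim\DD$, we get
\[
H(t)\lesssim\int_{t/2}^t(t^{-1}+\EE)\DD\dd\tau\lesssim\delta(1+t)^{-1-\varrho}.
\]
For $t\le1$ the same bound follows from $H\lesssim\EE$. Taking $R=(1+t)^{1-p}$ in \eqref{split}, we arrive at
\[
\mathcal G'+\lambda(1+t)^{p-1}\mathcal G\le C\delta(1+t)^{-1-\varrho}.
\]
Because $p>0$, a large multiple of $\delta(1+t)^{-\varrho-p}$ is a supersolution after a fixed time. Before that time $\mathcal G\lesssim\delta$. Since $\EE^h_{N,l_0}\lesssim\mathcal G+H$, this proves \eqref{C}.
\end{proof}

\subsection{Proof of Global Existence}

It remains to construct local solutions for fixed $\e$. Here $l=l_0+l_1$.

\begin{lemma}\label{local}
There are $\delta_*>0$, independent of $\e$, and $T_\e>0$ such that \eqref{eq} has a unique solution on $[0,T_\e]$ whenever $\e\|f_0\|_X\le\delta_*$.
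\end{lemma}

\begin{proof}
\emph{Step 1: a parabolic problem.} For a large integer $M$, put
\[
\mathcal A=-\Delta_x+(\mathbf I-\PP)(\jv^{2M}-\Delta_v),\qquad
\|g\|_{X_1}^2=\|g\|_X^2+\sum_{\alpha,\beta}\big(\|\nabla_{x,v}g_\ab\|^2+\|\jv^Mg_\ab\|^2\big).
\]
The part of $\mathcal A$ containing $\PP$ has finite rank in $v$. Commuting $w_l\partial^\alpha Z^\beta$ with $\Delta_v$ or $\jv^{2M}$ gains one derivative or one power of $\jv$. So the form $(\mathcal Ag,h)_X$ is bounded on $X_1$, and
\begin{equation}\label{gar}
(\mathcal Ag,g)_X\ge\lambda\|g\|_{X_1}^2-C\|g\|_X^2 .
\end{equation}
This remains true if the term $(\alpha,\beta)$ of the inner product carries a factor $c^{|\beta|}e^{\e q_0\phi}$ with $\e\|\phi\|_{W^{1,\infty}}\le1$.

Write \eqref{eq} as $\partial_tf=\mathcal B_1f+\mathcal B_2(f,f)$, with $\mathcal B_1$ linear and $\mathcal B_2$ bilinear. By \eqref{emb} and interpolation, $\|h\|_Y+\sum\|\jv h_\ab\|\lesssim\|h\|_{X_1}^\vartheta\|h\|_X^{1-\vartheta}$ for some $\vartheta<1$, once $M$ is large. Hence \eqref{wtri}, \eqref{prod} and \eqref{G1} give
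\[
|(\mathcal B_1g,h)_X|+\frac{|(\mathcal B_2(f,g),h)_X|}{\|f\|_X}\le C_\e\|g\|_{X_1}\|h\|_{X_1}^\vartheta\|h\|_X^{1-\vartheta}.
\]
Let $0<\tau\le1$. The semigroup $e^{-t\tau\mathcal A}$ preserves the Schwartz class, so by density \eqref{gar} gives the usual linear estimate in $C_tX\cap L^2_tX_1$. On an interval of length $T$, the last display gains a factor $T^{(1-\vartheta)/2}$. The contraction principle thus solves
\[
\partial_tf+\tau\mathcal Af=\mathcal B_1f+\mathcal B_2(f,f),\qquad f(0)=f_0,
\]
for as long as $\|f\|_X$ stays bounded.

\emph{Step 2: the limit $\tau\to0$.} Now $\partial_t\phi=\Delta^{-1}\nabla\cdot j-\tau n$. So $\|\partial_t\phi\|_{L^\infty}\le C_\e\|f\|_X$ and $\dt\|\nabla\phi\|^2\le C_\e\|f\|_X^2$. Compute $\dt\|f_\ab\|_\phi^2$ from \eqref{comm}, and use \eqref{G1}, \eqref{K}, \eqref{coer} and \eqref{gar}. For small $c$, and while $\e\|f\|_X$ is small, we find
\[
\dt\Big(\|\nabla\phi\|^2+\sum_{\alpha,\beta}c^{|\beta|}\|f_\ab\|_\phi^2\Big)+\frac\lambda{\e^2}\|f\|_Y^2\le C_\e\|f\|_X^2+\frac C\e\|f\|_X\|f\|_Y^2 .
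\]
The last term is absorbed. If $\delta_*$ is small, then on an interval $[0,T_\e]$ independent of $\tau$ the approximations satisfy $\e\|f\|_X\le C\delta_*$ and are bounded in $L^2_tY$. Their time derivatives are bounded in $L^2_tH^{-2}_{\mathrm{loc}}$. By the Aubin--Lions lemma and $w_l\ge\jv$, a subsequence converges in $L^2_{\mathrm{loc}}(\mathrm dt\,\mathrm dx;H^{d_0}_v)$. By \eqref{tri}, each quadratic term is then the product of a strongly and a weakly convergent factor. The limit solves \eqref{eq}, and it lies in $C_tX$ by Lemma \ref{ident}.

\emph{Step 3: uniqueness.} Let $f'$ be another solution with potential $\phi'$. Put $h=f-f'$ and $E=\nabla(\phi-\phi')$. Then
\[
\VV h+\e^{-2}Lh=\e^{-1}\big\{\Gamma(f,h)+\Gamma(h,f')-E\cdot v\,q_1\sm\big\}+q_0E\cdot Zf' .
\]
By \eqref{tri} and Sobolev's inequality,
\[
\|\Gamma(f,h)\|_*\lesssim\|f\|_X\|h\|_\NN,\qquad \|\Gamma(h,f')\|_*\lesssim\|h\|\|f'\|_Y,\qquad \|E\cdot Zf'\|\lesssim\|h\|\|f'\|_X .
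\]
Also $\|\partial_tE\|\le C_\e\|h\|$. Lemma \ref{ident}, \eqref{L} and the smallness of $\e\|f\|_X$ give
\[
\dt(\|h\|_\phi^2+\|E\|^2)\le C_\e(1+\|f'\|_X+\|f'\|_Y^2)(\|h\|_\phi^2+\|E\|^2),
\]
so $h=0$.
\end{proof}

\begin{proof}[\bf Proof of Theorems \ref{th1} and \ref{th2}]
By \eqref{size}, $\e\|f\|_X\lesssim\EE_{N,l_0+l_1}^{1/2}$. If $\delta_0$ is small, Lemma \ref{local} therefore starts the solution and continues it uniquely for as long as \eqref{small} holds. If $\delta_1$ is small, Lemma \ref{decay} improves both \eqref{small} and the bound $\int_0^T\Theta\le1$ by a factor $\frac12$. By continuity, the solution is global and satisfies \eqref{A}--\eqref{C}.
\end{proof}

\section{Limit to Two-fluid Incompressible NSFP System with Ohm's Law}\label{s5}

We now prove Theorem \ref{th3}. The fluxes are computed as in Bardos--Golse--Levermore \cite{BGL}, and sound waves are removed by dispersion as in Desjardins--Grenier \cite{DG}. A relative energy identity then gives strong convergence. Throughout, $T<\infty$ is arbitrary and $\Omega=(0,T)\times\R^3_x$.

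\subsection{Limits from the Energy Estimate}

Put $g^\e=\e^{-1}(f^\e)^\perp$. By \eqref{A}, along a subsequence $f^\e\to f$ and $\nabla\phi^\e\to\nabla\phi$ weakly-$*$ as in the theorem, and $g^\e\to g$ weakly in $L^2(\R^+;H^N_x\NN)$. Thus $f=\mathfrak m(\rho,u,\theta,n)$ and $-\Delta\phi=n$. Also $(j^\e,\omega^\e)$ converges weakly in $L^2(\R^+;H^N)$ to the corresponding moments $(j,\omega)$ of $g$.

Let $\mathsf A=(v\otimes v-\frac{|v|^2}3\mathbb I)\sm$ and $\mathsf B=\frac{|v|^2-5}2v\sm$. The moments of \eqref{eq} are
\begin{equation}\label{cons}
\begin{aligned}
&\partial_t\rho^\e+\e^{-1}\nabla\cdot u^\e=0,\qquad \partial_tn^\e+\nabla\cdot j^\e=0,\\
&\partial_tu^\e+\e^{-1}\nabla(\rho^\e+\theta^\e)+\tfrac12\nabla\cdot\langle g^\e,\mathsf Aq_2\rangle=-\tfrac12n^\e\nabla\phi^\e,\\
&\partial_t\theta^\e+\tfrac23\e^{-1}\nabla\cdot u^\e+\tfrac13\nabla\cdot\langle g^\e,\mathsf Bq_2\rangle=-\tfrac\e3j^\e\cdot\nabla\phi^\e .
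\end{aligned}
\end{equation}
So $\mathcal Pu^\e$, $\frac35\theta^\e-\frac25\rho^\e$ and $n^\e$ have time derivatives bounded in $L^2(\Omega)$. By the Arzel\`a--Ascoli theorem they converge in $C([0,T];H^{N-1}_{\mathrm{loc}})$.

The rest of $\PP f^\e$ is determined by $z^\e=c^{-1}(\rho^\e+\theta^\e)+i\Lambda^{-1}\nabla\cdot u^\e$, where $c=\sqrt{5/3}$. By \eqref{cons}, $\partial_tz^\e-ic\e^{-1}\Lambda z^\e$ is bounded in $L^2(0,T;H^1)$. Strichartz's inequality \cite{Str},
\[
\|e^{it\Lambda}z\|_{L^4(\R\times\R^3)}\lesssim\|z\|_{\dot H^{1/2}},
\]
and Duhamel's formula give $\|z^\e\|_{L^4(\Omega)}\le C_T\e^{1/4}$. Hence $\rho+\theta=0$ and $\nabla\cdot u=0$, the initial values are those in \eqref{NSFP}, and $\PP f^\e\to f$ in $L^2_{\mathrm{loc}}$.

The coefficients of $\PP f^\e-f$ are bounded in $L^\infty_t(L^2_x\cap L^\infty_x)$. Their product with a fixed function in $L^2(\Omega)$ therefore tends to zero in $L^2(\Omega)$. Moreover $(f^\e)^\perp\to0$ in $L^2_tY$ by \eqref{size}, and $f^\e$ is bounded in $L^\infty_{t,x}H^{d_0}_v$. Let $\Gamma^\e,\Phi^\e$ and $\Gamma^0,\Phi^0$ be the nonlinear terms formed with $f^\e$ and with $f$. By \eqref{tri} and \eqref{spare},
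\begin{equation}\label{diff}
\begin{aligned}
\Gamma^\e-\Gamma^0&=\Gamma(\PP f^\e,\PP f^\e-f)+o(1)&&\text{in }L^2(\Omega;(\NN)^*),\\
\Phi^\e-\Phi^0&=q_0\nabla(\phi^\e-\phi)\cdot Z\PP f^\e+o(1)&&\text{in }L^2(\Omega;L^2_v).
\end{aligned}
\end{equation}
In particular $\Gamma^\e\to\Gamma^0$ weakly, and \eqref{eq} gives in the limit
\begin{equation}\label{CE}
v\cdot\nabla\widetilde f+Lg=\Gamma^0,\qquad \PP g=0 .
\end{equation}

\subsection{Convergences to the Limiting System}

\subsubsection{The equations}
Write $f=\psi\sm$. For small $\tau$, the functions $\mu e^{\tau\psi_\pm}$ are Maxwellians with a common velocity and temperature, so they annihilate the collision terms. The order $\tau^2$ of this identity is $\Gamma^0=\frac12L(\psi^2\sm)$, where $\psi^2=[\psi_+^2,\psi_-^2]$. By \eqref{L} and the Lax--Milgram theorem, $\mathcal L$ and $\mathscr L$ can be inverted on the complements of their kernels. So \eqref{CE} gives
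\[
g=\tfrac12(\psi^2\sm)^\perp-\tfrac12\mathcal L^{-1}(\mathsf A:\nabla u+\mathsf B\cdot\nabla\theta)\,q_2-\mathscr L^{-1}(v\sm)\cdot\nabla(\phi+\tfrac n2)\,q_1 .
\]
Define, with summation over components,
\begin{equation}\label{coef}
\nu=\tfrac1{20}\langle\mathcal L^{-1}\mathsf A,\mathsf A\rangle,\qquad \kappa=\tfrac1{15}\langle\mathcal L^{-1}\mathsf B,\mathsf B\rangle,\qquad \sigma=\tfrac23\langle\mathscr L^{-1}(v\sm),v\sm\rangle .
\end{equation}
Orthogonal invariance and the Gaussian moments give
\begin{align*}
\tfrac12\langle g,\mathsf Aq_2\rangle&=u\otimes u-\tfrac{|u|^2}3\mathbb I-\nu(\nabla u+\nabla u^T),& j&=nu-\sigma\nabla(\phi+\tfrac n2),\\
\tfrac15\langle g,\mathsf Bq_2\rangle&=u\theta-\kappa\nabla\theta,& \omega&=n\theta .
\end{align*}
Passing to the limit in the equations \eqref{cons} for $\mathcal Pu^\e$, $\frac35\theta^\e-\frac25\rho^\e$ and $n^\e$, we obtain \eqref{NSFP}.

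Thus $u,\theta,n$ solve heat equations with data in $H^N$ and sources in $L^\infty_tH^{N-1}$. They are therefore continuous in $H^N$. Also $\partial_tf$ and $\partial_t\nabla\phi$ lie in $L^\infty_tL^2$, and the stated regularity follows. The difference $V$ of two solutions $(u,\theta,n)$ in this class satisfies $\dt\|V\|^2+\lambda\|\nabla V\|^2\le C_T\|V\|^2$, by the embedding $H^2\subset L^\infty$ and the bound $\|\nabla\Delta^{-1}n\|_{L^6}\lesssim\|n\|$. So the limit is unique, and the whole family converges.

\subsubsection{Strong convergence}
Let $\Pi=\mathbf I$ if $\nabla\cdot u_0=0$ and $\rho_0+\theta_0=0$, and let $\Pi=J$ otherwise. Put
\[
h=\Pi(f^\e-f),\qquad E=\nabla(\phi^\e-\phi),\qquad G=\Pi(g^\e-g).
\]
In both cases $\|h(0)\|+\|E(0)\|\to0$, and $h$ generates the potential $\phi^\e-\phi$. Subtracting \eqref{CE} from \eqref{eq} gives
\[
\e\partial_th+v\cdot\nabla\widetilde h+LG=\Pi(\Gamma^\e-\Gamma^0)+\e\Pi(\Phi^\e-\partial_tf).
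\]
Pair this with $\e^{-1}\widetilde h$ as in \eqref{basic}. Since $h^\perp=\e(G+\Pi g)$,
\begin{gather*}
\frac12\dt(\|h\|^2+\|E\|^2)+(LG,G)=(\Pi(\Gamma^\e-\Gamma^0),G)+(\Phi^\e-\Phi^0,h)+r^\e,\\
r^\e=(\Gamma^\e-\Gamma^0-LG,\Pi g)+(\Phi^0-\partial_tf,h)-(\partial_t\nabla\phi,E).
\end{gather*}
Each term of $r^\e$ pairs a weakly null sequence with a fixed function, both square integrable in time. The functions $t\mapsto\int_0^tr^\e$ are thus equicontinuous and tend to zero pointwise, hence uniformly on $[0,T]$. Since $\Pi\Gamma(a,b)=\Gamma(a,\Pi b)$, formula \eqref{diff} shows that
\[
\|\Pi(\Gamma^\e-\Gamma^0)\|_*+\|\Phi^\e-\Phi^0\|\lesssim\|h\|+\|E\|+o(1),
\]
where $o(1)$ tends to zero in $L^2(0,T)$. By \eqref{L} and Gronwall's lemma,
\[
\sup_{[0,T]}(\|h\|^2+\|E\|^2)+\int_0^T\|G\|_\NN^2\dd t\to0 .
\]

Both $j^\e-j$ and $\omega^\e-\omega$ are moments of $G$. Interpolation with \eqref{A} therefore gives, on $[0,T]$, the strong convergence in (2), in (3) and in the ``if'' part of (4). By \eqref{B} and \eqref{tail}, the times $t\ge T$ contribute $O(T^{-\varrho/2})$ to all the norms involved, including those in (1), uniformly in $\e$. The convergence thus holds on $\R^+$. Conversely, convergence at $t=0$ in (4) forces $u_0=\mathcal Pu_0$ and $\rho_0+\theta_0=0$. Theorem \ref{th3} is proved. \qed

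\begin{remark}\label{rem:ex}
Here are the examples announced in Remark \ref{rem:diff}. In all of them $(f_0^\e)^\perp=0$, so $j^\e(0)=0$ and $\omega^\e(0)=0$, and the hypotheses of \cite[Theorem 1.3]{XZL} hold.

First let $f_0^\e=\mathfrak m(\rho_0,u_0,\theta_0,n_0)$, with small Schwartz coefficients whose Fourier transforms vanish near the origin. If $\nabla\cdot u_0\ne0$, then $f^\e$ does not converge uniformly in time, by (4). If $u_0=0$ and $n_0=\theta_0=-\rho_0\ne0$, then $j(0)=-\sigma\nabla(\phi_0+n_0/2)\ne0$ and $\omega(0)=n_0^2\ne0$. So neither $j^\e$ nor $\omega^\e$ converges uniformly in time.

Next let $f_0^\e=\e^{N+1/2}a(x)\cos(x_1/\e)q_1\sm$ for small $\e$, with $a\ne0$ real and $\hat a\in C_c^\infty$. Then $\delta=O(\e)$. The function $ae^{-ix_1/\e}$ has $H^{-m}$ norm $O(\e^m)$, so by \eqref{A}
\[
h^\e(\tau,v)=\e^{-N-1/2}\int f^\e(\e^2\tau,x,v)\,a(x)e^{-ix_1/\e}\dd x
\]
is bounded in $L^\infty_\tau L^2_v$. By \eqref{G2} and \eqref{Phi}, the nonlinear terms in its equation are $O(\e^{1/2})$ in $L^2_\tau(\NN)^*$. Every weak limit therefore solves $\partial_\tau h+iv_1h+Lh=0$ with $h(0)=\frac12\|a\|^2q_1\sm$. At $\tau=0$, the first derivative of $\langle h,q_1v_1\sm\rangle$ and the second derivative of $\langle h,q_1(|v|^2-3)\sm\rangle$ are nonzero. A bound on $j^\e$ or $\omega^\e$ in $L^\infty_tH^N$ would make the corresponding moment vanish identically. So neither family is bounded in that space, and neither converges weakly-$*$ there.
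\end{remark}

\end{document}
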